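\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Global $W^{2,p}$ estimates without localization]{Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation without boundary localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savin's global $W^{2,p}$ estimate for the Monge-Amp\`ere equation. The boundary localization theorem is replaced by a comparison with one quadratic polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $u\in C(\overline\Omega)$ be a convex Alexandrov solution of
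\begin{equation}\label{MA}
\det D^2u=f\quad\mbox{in $\Omega$},\qquad 0<\lambda\le f\le\Lambda .
\end{equation}
Caffarelli \cite{C} proved that $D^2u$ is locally in $L^p$ when $u$ is strictly convex and $f$ oscillates little. We use his theorem in the following form, which is the one recorded in \cite{S3}.

\begin{thm}[Caffarelli]\label{int}
For each $p\in(1,\infty)$ there is $\eps(p)>0$, depending only on $p$ and $n$, with the following property. Suppose that $u$ solves \eqref{MA} and vanishes on $\p\Omega$, that $B_\rho\subset\Omega\subset B_{1/\rho}$, and that
\begin{equation}\label{osc}
|\log f(x)-\log f(z)|\le\eps(p)\qquad\mbox{whenever }|x-z|\le\rho .
\end{equation}
Then $\|u\|_{W^{2,p}(\{u<-\rho\})}\le C(\rho,\lambda,\Lambda,p,n)$.
\end{thm}

Savin \cite{S3} extended this estimate up to the boundary. Our purpose is to give a simpler proof of his theorem, with the same hypotheses, the same $\eps(p)$ and the same dependence of the constant.

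\begin{thm}[Savin]\label{main}
Let $u$ be a convex solution of \eqref{MA} which is Lipschitz in $\overline\Omega$, and let $\p\Omega$ and $u|_{\p\Omega}$ be of class $C^{1,1}$. Suppose that, for some $\rho>0$, condition \eqref{osc} holds and
\begin{equation}\label{sep}
u(z)-u(x)-\nabla u(x)\cdot(z-x)\ge\rho|z-x|^2\qquad\mbox{for all }x,z\in\p\Omega .
\end{equation}
Then
$$\|u\|_{W^{2,p}(\Omega)}\le C,$$
where $C$ depends only on $n$, $p$, $\rho$, $\lambda$, $\Lambda$, $\|u\|_{C^{0,1}}$, $\|u|_{\p\Omega}\|_{C^{1,1}}$ and $\|\p\Omega\|_{C^{1,1}}$.
\end{thm}

\begin{rem}\label{grad}
For $x\in\p\Omega$ we write $\nu(x)$ for the \emph{inner} unit normal, and
$$\ell_x(z):=u(x)+\nabla u(x)\cdot(z-x).$$
As in \cite{S3}, $\nabla u(x)$ is the extremal supporting slope. This means that $\ell_x\le u$ in $\overline\Omega$, and that this inequality fails if we add $\delta\,\nu(x)\cdot(z-x)$ to $\ell_x(z)$, for any $\delta>0$.
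\end{rem}

Condition \eqref{sep} holds when $\Omega$ is uniformly convex and both $\p\Omega$ and $u|_{\p\Omega}$ are $C^3$, see \cite[Proposition 3.2]{S2}. Examples of Wang \cite{W} show that the estimate can fail for $C^{2,1}$ data if \eqref{sep} is not assumed.

The argument in \cite{S3} rests on the boundary localization theorem of \cite{S1,S2}, which describes the sections of $u$ at a boundary point up to bounded factors. That theorem is the hard part. It is proved by compactness in a class of solutions with discontinuous boundary values, together with an induction on the number of directions in which the rescaled boundary data degenerate. The recent extension of the global estimate to Monge-Amp\`ere type equations by Jiang, Liu, Lu and Sun \cite{JLLS} also appeals to this step of \cite{S2}.

We use instead the following weaker statement, which can be proved directly.

\begin{thm}[Almost quadratic growth]\label{growth}
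Let $u$ and $\Omega$ be as in Theorem \ref{main}, except that \eqref{osc} is not required. Then, for every $\sigma\in(0,1)$,
$$0\le u(z)-\ell_x(z)\le C|z-x|^{\frac2{1+\sigma}}\qquad\mbox{for all }x\in\p\Omega,\ z\in\overline\Omega .$$
Here $C$ depends on $\sigma$ and on the quantities listed in Theorem \ref{main}, other than $p$ and $\lambda$.
\end{thm}

The idea is to follow the normal derivative of $u$ along $\p\Omega$. If it oscillates by at most $LR$ at scale $R$, with $L$ large, then a barrier in a flat region of width $R$ and height about $R/L$ produces a point where $u$ is very close to its tangent plane. Testing the nearby tangent planes at this point shows that the Lipschitz bound $L$ persists, up to a fixed factor, down to the much smaller scale $L^{-2/n}R$. Iteration gives Theorem \ref{growth}.

Several ingredients are borrowed. A paraboloid plus a linear term, played against the extremality of the tangent plane, is the barrier used in \cite[Section 3]{S1}, following Trudinger and Wang \cite{TW}, to bound the volume of boundary sections from below. In \cite[Section 2]{JLLS} a H\"older modulus for the gradient, with a fixed small exponent, is used to limit the width of sections, much as in Step 1 below. Applying Theorem \ref{int} in maximal interior sections is the strategy of \cite{S3}. What appears to be new is the self-improvement in Lemma \ref{key}. We do not recover the localization theorem itself, which is sharper than Theorem \ref{growth} and needs separation at one boundary point only.

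Apart from Theorem \ref{int}, we use only the comparison principle, Alexandrov's maximum principle and John's lemma (see \cite{F}), and the Besicovitch covering theorem (see \cite{M}).

\section{Proof of Theorem \ref{growth}}

A positive constant is called universal if it depends only on $n$, $\rho$, $\Lambda$ and the three norms in Theorem \ref{main}. We write $c$, $C$ for such constants.

We first collect what the hypotheses say on $\p\Omega$. Set
$$\varphi:=u|_{\p\Omega},\qquad g:=\nabla u\cdot\nu .$$
If an affine function touches $\varphi$ from below at $x\in\p\Omega$, then the tangential part of its slope is the tangential gradient $\nabla_T\varphi(x)$. In particular
$$\nabla u=\nabla_T\varphi+g\,\nu\qquad\mbox{on }\p\Omega,$$
and $g(x)$ is the largest normal component of a supporting slope at $x$. It follows that $|g|$ is at most the Lipschitz constant of $u$. For the upper bound on $g$, restrict $\ell_x\le u$ to the inner normal. For the lower bound, note that a limit of subgradients at interior points tending to $x$ is a supporting slope at $x$.

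Since $g$ is bounded and $\nabla_T\varphi$ and $\nu$ are Lipschitz, for all $x,z\in\p\Omega$ we have
\begin{equation}\label{tang}
\big|\nabla u(z)-\nabla u(x)-\big(g(z)-g(x)\big)\nu(x)\big|\le C|z-x| ,
\end{equation}
and, by Taylor's formula,
\begin{equation}\label{upper}
0\le\nu(x)\cdot(z-x)\le C|z-x|^2,\qquad u(z)-\ell_x(z)\le C|z-x|^2 .
\end{equation}
Also \eqref{sep} and the bound on $\nabla u$ give $\diam\Omega\le C$. After decreasing $\rho$, we may assume that $\diam\Omega\le1/\rho$ and that $\Omega$ has an interior tangent ball of radius $\rho$ at each boundary point.

Let
$$\omega(r):=\sup\{g(z)-g(x):\ x,z\in\p\Omega,\ |z-x|\le r\}.$$
By symmetry this is also the supremum of $|g(z)-g(x)|$. Fix a universal $C_0$ such that $\omega\le C_0$.

\begin{lem}\label{key}
There are universal constants $L_*,C_1\ge1$ such that, if $R>0$, $L\ge L_*$ and
$$\omega(R)\le LR\le C_0,$$
then
\begin{equation}\label{a}
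\omega(r)\le C_1L\,\big(r+L^{-2/n}R\big)\qquad\mbox{for }0<r\le R,
\end{equation}
and, for every $x\in\p\Omega$,
\begin{equation}\label{b}
u-\ell_x\le CR^2\qquad\mbox{in }\Omega\cap B_{cR/L}(x).
\end{equation}
\end{lem}

\begin{proof}
Take any boundary point as the origin, with $\nu(0)=e_n$, and write $x=(x',x_n)$. Then $\Omega\subset\{x_n>0\}$. Let $v:=u-\ell_0$. For $y\in\overline\Omega$ and $z\in\p\Omega$, the inequality $u(y)\ge\ell_z(y)$ reads
$$v(y)\ge v(z)+\big(\nabla u(z)-\nabla u(0)\big)\cdot(y-z).$$
By \eqref{sep} and \eqref{tang} we obtain
\begin{equation}\label{supp}
v(y)\ge\rho|z|^2+\big(g(z)-g(0)\big)(y_n-z_n)-C|z|\,|y-z| .
\end{equation}
We work in the convex set
$$D:=\Omega\cap B_R\cap\{x_n<s\},\qquad s:=\frac{\rho R}{16L},$$
and we take $L_*$ large enough that $s\le R/2$.

\smallskip

{\it Step 1: $v\ge\rho R^2/8$ on $\overline D\cap\p B_R$.}

Given $y$ in this set, let $z\in\p\Omega$ be the lowest point of $\overline\Omega$ on the vertical line through $y$. Then $z'=y'$ and $0\le z_n\le y_n\le s$, hence $|y-z|\le s$ and $R/2\le|z|\le R$. Since $\omega(R)\le LR$, \eqref{supp} gives
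$$v(y)\ge\frac\rho4R^2-LRs-CRs\ge\frac\rho8R^2,$$
provided that $L_*$ is large.

\smallskip

{\it Step 2: there is a point $y\in\overline\Omega$ with}
\begin{equation}\label{point}
y_n=s,\qquad|y|\le R,\qquad v(y)\le CL^{-2/n}R^2 .
\end{equation}

Consider the polynomial
$$w(x):=\tau\left(\frac{|x'|^2}{R^2}+\frac{x_n^2}{s^2}+\frac{x_n}s\right),\qquad
\tau:=\Lambda^{1/n}\Big(\frac sR\Big)^{2/n}R^2\le CL^{-2/n}R^2 .$$
It satisfies
$$\det D^2w=2^n\Lambda,\qquad\quad\frac\tau s\,x_n\le w\le3\tau\quad\mbox{in }\overline D .$$
If $L_*$ is large, then $3\tau\le\rho R^2/8$, so $w\le v$ on $\overline D\cap\p B_R$ by Step 1. On $\overline D\cap\p\Omega$ we have $x_n\le C|x|^2$ by \eqref{upper}. Using $LR\le C_0$ and \eqref{sep}, we find that on this set
$$w\le\tau\left(\frac{|x|^2}{R^2}+\frac{2x_n}s\right)\le CL^{-2/n}(1+LR)\,|x|^2\le\rho|x|^2\le v ,$$
again for $L_*$ large.

Suppose that $w\le v$ also on the remaining part of $\p D$, which lies in $\{x_n=s\}$. The comparison principle then gives $v\ge w\ge\tau x_n/s$ in $D$. Since $v$ is convex and $v(0)=0$, the inequality $v\ge\tau x_n/s$ extends to all of $\Omega$. This contradicts the extremality of $\nabla u(0)$ in Remark \ref{grad}. Hence $v(y)<w(y)\le3\tau$ at some $y\in\overline D$ with $y_n=s$, which proves \eqref{point}.

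\smallskip

{\it Step 3: conclusion.}

Let $z\in\p\Omega$ with $|z|\le r\le R$, and apply \eqref{supp} at the point $y$ of \eqref{point}. We have $|y-z|\le2R$ and $|g(z)-g(0)|\,z_n\le Cr^2\le CrR$, so
$$\big(g(z)-g(0)\big)\,s\le CL^{-2/n}R^2+CrR .$$
Dividing by $s$ gives \eqref{a}, because the origin was an arbitrary point of $\p\Omega$.

Next let $x\in\Omega\cap B_{s/2}$. The ray from $y$ through $x$ leaves $\overline\Omega$ at a boundary point $z=y+t(x-y)$ with $t\ge1$. From $0\le z_n\le s-ts/2$ we get $t\le2$, and so $|z|\le|y|+2|x|\le2R$. By convexity, \eqref{upper} and \eqref{point},
$$v(x)\le\max\{v(y),v(z)\}\le CR^2 .$$
This is \eqref{b}.
\end{proof}

{\it End of proof of Theorem \ref{growth}.} From here on the constants may also depend on $\sigma$. Define
$$\theta:=(2C_1)^{-1/\sigma},\qquad L_0:=\max\{L_*,\theta^{-n/2}\},\qquad R_0:=C_0/L_0,$$
and
$$R_k:=\theta^kR_0,\qquad L_k:=(2C_1)^kL_0=\theta^{-k\sigma}L_0 .$$
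Then $L_k\ge L_*$, $L_k^{-2/n}\le\theta$ and $L_kR_k\le C_0$ for all $k\ge0$. We claim that
$$\omega(R_k)\le L_kR_k .$$
For $k=0$ this is the bound $\omega\le C_0$. If it holds for $k$, then \eqref{a} with $r=R_{k+1}$ gives
$$\omega(R_{k+1})\le C_1L_k\,(R_{k+1}+\theta R_k)=L_{k+1}R_{k+1},$$
and the claim follows. Thus \eqref{b} applies for every $k$, and yields
$$u-\ell_x\le C\theta^{2k}\qquad\mbox{in }\Omega\cap B_{c\theta^{k(1+\sigma)}}(x),\qquad k=0,1,\dots$$
Since $u-\ell_x$ is continuous and $0\le u-\ell_x\le C$ in $\overline\Omega$, the theorem follows. \qed

\section{Proof of Theorem \ref{main}}

We fix
$$\sigma:=\frac1{8(n+p)},$$
and allow $c$, $C$ to depend also on $p$ and $\lambda$. Write $d(x):=\dist(x,\p\Omega)$.

Given $y\in\Omega$, choose an affine function $\ell$ which supports $u$ at $y$, and set
$$S_t:=\{x\in\Omega:\ u(x)<\ell(x)+t\},\qquad h:=\min_{\p\Omega}(u-\ell).$$
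Note that $0\le h\le C$. We recall the standard bound
\begin{equation}\label{vol}
|S_t|\le Ct^{n/2}\qquad\mbox{for all }t>0 .
\end{equation}
Indeed, by John's lemma, after a volume preserving affine change of variables $S_t$ contains a ball $B_{2b}$ with $b^n\ge c|S_t|$. Since $0\le u-\ell\le t$ in this ball, the subgradients of $u-\ell$ in $B_b$ have length at most $t/b$. The equation then gives $\lambda b^n\le(t/b)^n$, which implies \eqref{vol}.

\begin{lem}\label{sec}
We have $h\ge c\,d(y)^4$, and $S_h$ contains a ball of radius $c\,h^{\frac{1+\sigma}2}$.
\end{lem}

\begin{proof}
Let $x_0\in\p\Omega$ be a point where $u-\ell=h$. Both $\ell+h$ and $\ell_{x_0}$ touch $\varphi$ from below at $x_0$, so their difference is a multiple of $\nu(x_0)\cdot(x-x_0)$. The multiple is nonnegative, because $\ell(y)+h\ge u(y)\ge\ell_{x_0}(y)$. Hence $\ell+h\ge\ell_{x_0}$ in $\Omega$, and Theorem \ref{growth} gives
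$$u-\ell\le h+C|x-x_0|^{\frac2{1+\sigma}}\qquad\mbox{in }\Omega .$$

Let $t>0$ satisfy $h\le t\le h+1$. Then $S_{2t}$ contains all points of $\Omega$ within distance $c\,t^{\frac{1+\sigma}2}$ of $x_0$. By the interior ball condition it therefore contains a ball of radius $c\,t^{\frac{1+\sigma}2}$, with a smaller $c$. The closure of $S_{2t}$ contains $x_0$ and $y$, and one of these points is at distance at least $|y-x_0|/2$ from the center of the ball. Taking the convex hull of that point and the ball, and using \eqref{vol}, we get
$$c\,t^{\frac{(n-1)(1+\sigma)}2}\,|y-x_0|\le|S_{2t}|\le Ct^{\frac n2}.$$
Since $(n-1)\sigma\le1/2$ and $t\le C$, it follows that
$$d(y)\le|y-x_0|\le Ct^{\frac{1-(n-1)\sigma}2}\le Ct^{\frac14}.$$
Letting $t\downarrow h$ proves the first assertion. In particular $h>0$, so we may take $t=h$ above. The second assertion follows because $\frac12(y+S_{2h})\subset S_h$ by convexity.
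\end{proof}

\begin{lem}\label{ball}
For each $y\in\Omega$ there is a radius $0<r\le d(y)/2$ such that $u\in W^{2,p}(B_r(y))$ and
$$\int_{B_r(y)}\|D^2u\|^p\,dx\le C\int_{B_r(y)}d(x)^{-1/2}\,dx .$$
\end{lem}

\begin{proof}
By the definition of $h$ we have $u=\ell+h$ on $\p S_h$. John's lemma provides an affine map $T$, with linear part $A$, such that
$$B_1\subset\tilde S:=T(S_h)\subset B_n .$$
From Lemma \ref{sec}, the bound on $\diam\Omega$ and \eqref{vol} we obtain, respectively,
\begin{equation}\label{A}
\|A\|\le Ch^{-\frac{1+\sigma}2},\qquad\|A^{-1}\|\le1/\rho,\qquad|\det A|^{-1}\le Ch^{\frac n2}.
\end{equation}
Define $\tilde u$ in $\tilde S$ by
$$\tilde u(Tx):=|\det A|^{2/n}\,\big(u(x)-\ell(x)-h\big).$$
Then
$$\det D^2\tilde u=f\circ T^{-1}\quad\mbox{in }\tilde S,\qquad\tilde u=0\quad\mbox{on }\p\tilde S,\qquad\tilde u(Ty)\le-c,$$
and $f\circ T^{-1}$ satisfies \eqref{osc} with $\rho^2$ in place of $\rho$.

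Alexandrov's maximum principle states that $|\tilde u|^n\le C\dist(\cdot,\p\tilde S)$. Hence $B_{2c_1}(Ty)\subset\tilde S$ for some $c_1>0$ depending only on the data, and by convexity $\tilde u\le-c/2$ in $B_{c_1}(Ty)$. Theorem \ref{int}, applied in $\tilde S$ with a suitably small constant in place of $\rho$, now gives
$$\int_{B_{c_1}(Ty)}\|D^2\tilde u\|^p\,dx\le C .$$

Let $r:=c\,h^{\frac{1+\sigma}2}$, with $c$ so small that $r\|A\|\le c_1$. Then $T(B_r(y))\subset B_{c_1}(Ty)$ and $B_{2r}(y)\subset S_h$, so $r\le d(y)/2$. Since
$$D^2u(x)=|\det A|^{-2/n}\,A^T\,D^2\tilde u(Tx)\,A,$$
a change of variables and \eqref{A} give
$$\int_{B_r(y)}\|D^2u\|^p\,dx\le Ch^{-\sigma p}\,h^{\frac n2}\le Cr^n\,h^{-\sigma(p+\frac n2)} .$$
By the choice of $\sigma$, the bound $h\le C$ and Lemma \ref{sec},
$$h^{-\sigma(p+\frac n2)}\le Ch^{-1/8}\le C\,d(y)^{-1/2}.$$
This proves the lemma, because $d\le2d(y)$ in $B_r(y)$.
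\end{proof}

{\it End of proof of Theorem \ref{main}.} Lemma \ref{ball} shows that $u\in W^{2,p}_{loc}(\Omega)$, and assigns to each point of $\Omega$ a ball centered there and contained in $\Omega$. By the Besicovitch covering theorem, countably many of these balls cover $\Omega$ with overlap bounded in terms of $n$. Summing over them, we find
$$\int_\Omega\|D^2u\|^p\,dx\le C\int_\Omega d(x)^{-1/2}\,dx .$$
To bound the last integral, choose the origin so that $B_\rho\subset\Omega$. For $0<t<\rho$, convexity gives $(1-t/\rho)\,\Omega\subset\{d\ge t\}$. Hence $|\{x\in\Omega:\ d(x)<t\}|\le Ct$, and the integral is at most $C$. The lower order terms in $\|u\|_{W^{2,p}(\Omega)}$ are controlled by $\|u\|_{C^{0,1}}$, and the proof is complete. \qed

\end{document}
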